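\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ok}{\Bbbk}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\proj}{\mathsf{Proj}}
\newcommand{\Hmod}{H\text{-}\mathrm{mod}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
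\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Module traces on arbitrary tensor ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a pivotal Hopf group-coalgebra of finite type. Fontalvo Orozco and Gainutdinov proved that its projective ideal carries a non-zero module trace for exactly one twisting character, and that this trace is unique up to a scalar. We extend this classification to all tensor ideals of all pivotal tensor categories: for a proper ideal and a simple twist, the module traces are dual to morphisms of degree $-1$ in a Verdier quotient. We deduce that every thick ideal has a non-zero module trace with a simple twist. If there are enough projectives, the trace is unique on the projective ideal and on the whole category, while every other thick ideal has infinitely many independent ones. For finite groups we prove the same for untwisted modified traces, and for small quantum groups we compute traces by local cohomology.
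\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\CC$ be a pivotal tensor category over a field $\ok$. Its categorical trace vanishes on every proper tensor ideal, and so the non-semisimple invariants of links and 3-manifolds are built from \emph{modified traces}~\cite{GKP1}. Such a trace on a right tensor ideal $\II$ is a cyclic family of linear forms on the spaces $\End_\CC(X)$, $X\in\II$, compatible with partial traces. The \emph{module traces} of Fontalvo Orozco and Gainutdinov~\cite{FG} allow in addition a twist by a module endofunctor. Every right module endofunctor of $\CC$ has the form $A\otimes-$, and a module trace with this twist is a family
\[
\{\mt_X\colon \Hom_\CC(X,A\otimes X)\to\ok\}_{X\in\II}\ .
\]
We write $\Tr(\II,A)$ for the space of these traces. Modified traces are the case $A=\one$.

The main theorem of~\cite{FG}, which generalises~\cite{BBG}, concerns the ideal $\proj$ of projective modules over a pivotal Hopf $G$-coalgebra of finite type. It says that $\Tr(\proj,A)$ is one-dimensional, and given by the integral, if $A$ is the modulus. For the other one-dimensional modules $A$ this space is zero. Geer, Kujawa and Patureau-Mirand~\cite{GKP2} proved existence and uniqueness on $\proj$ for pivotal tensor categories with enough projectives. Shibata and Shimizu~\cite{SS} described all twisted traces on the projective objects of a finite module category by means of the Nakayama functor, see also~\cite{SW}.

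Much less is known about the other ideals, although they can give stronger invariants~\cite{BGR}. The question of which ideals carry a trace was raised in~\cite{GKP1}, and the classification problem is posed in~\cite[Sec.\,2.3]{FG}. Particular traces have been constructed from ambidextrous objects and trace tuples~\cite{GKP1,GKP2}, by pull-back~\cite{FG,BGR}, and by deformation~\cite{HW}. There are ideals with no modified trace~\cite{GKP1}, and Runkel, Schweigert and Tham~\cite{RST} found an ideal with an infinite-dimensional space of them.

In this paper we treat all ideals at once. We call $\II$ \emph{thick} if it contains the third term of a short exact sequence whenever it contains the other two. (In~\cite{HW} this word has a weaker meaning.) Let $\QQ_\II$ be the Verdier quotient of the bounded homotopy category of $\CC$ by the subcategory generated by $\II$. For thick $\II$ we use the bounded derived category instead. Our main result is the following.

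\begin{theorem}\label{thm:intro}
Let $\II$ be a non-zero right tensor ideal in a pivotal tensor category $\CC$.
\begin{enumerate}
\item If $\II\neq\CC$ and $A$ is simple, then
\[
\Tr(\II,A)\cong\Hom_{\QQ_\II}\bigl(A^*,\one[-1]\bigr)^*\ .
\]
\item If $\II$ is thick, then $\Tr(\II,A)\neq0$ for some simple $A$.
\item If $\II$ is thick and $\CC$ has enough projectives, then
\[
\sum_{A\ \mathrm{simple}}\dim\Tr(\II,A)=
\begin{cases}1&\text{if }\II=\proj\text{ or }\II=\CC,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

The full statement, for any object $A$, is Theorem~\ref{thm:main}. Parts (1) and (2) apply to Hopf $G$-coalgebras without the finite type condition. For $\II=\proj$ the space in (1) is dual to Tate cohomology in degree $-1$, and one gets back the dimension count of~\cite{FG}. Part (3) shows that the uniqueness found there characterises $\proj$ among the proper thick ideals. The hypotheses are needed: (2) and (3) fail for ideals that are not thick, and (3) fails without enough projectives. We obtain no closed expression like the integral formula of~\cite{FG}, and non-degeneracy does not extend beyond $\proj$, see Proposition~\ref{prop:proj}.

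It is natural to ask when no twist is needed. Unimodularity, which is the answer for $\proj$, is not sufficient. For a small quantum group, consider the ideal cut out by a non-maximal regular sequence of $c\geq1$ cohomology classes. We show that it has no non-zero modified trace if $c$ is odd, and infinitely many independent ones if $c$ is even. For finite groups we settle both existence and uniqueness.

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be a finite group and $\ok$ an algebraically closed field of characteristic $p$. Every non-zero thick tensor ideal of finite-dimensional $\ok\Gamma$-modules has a non-zero modified trace. The space of modified traces is one-dimensional for $\proj$ and for the whole category, and infinite-dimensional for all other such ideals.
\end{theorem}

Our starting point is a twisted form of a known description: modified traces are dual to the admissible skein module of the disc~\cite{CGP}, which is a coend~\cite{RST}. A related twisted statement is in~\cite{HSS}. The new step is to identify this coend with the local cohomology functor of Benson, Iyengar and Krause~\cite{BIK}, a version of Rickard's idempotent modules~\cite{Ri}.

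In Section~\ref{sec:traces} we fix conventions and reduce module traces to the coend, which we compute in Section~\ref{sec:quot}. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:Hopf} deals with Hopf algebras and small quantum groups. Section~\ref{sec:groups} contains the proof of Theorem~\ref{thm:groups} and the two counterexamples.

\section{Tensor ideals and traces}\label{sec:traces}

\subsection{Conventions}
A \emph{tensor category} is an essentially small $\ok$-linear abelian rigid monoidal category with objects of finite length, finite-dimensional morphism spaces $\CC(X,Y)$, and a simple unit with $\End(\one)=\ok$. Throughout, $\CC$ is a pivotal tensor category, treated as strict, with duality maps
\begin{align*}
\ev_V&\colon V^*\otimes V\to\one\ , & \coev_V&\colon\one\to V\otimes V^*\ ,\\
\tev_V&\colon V\otimes V^*\to\one\ , & \tcoev_V&\colon\one\to V^*\otimes V\ .
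\end{align*}
The tensor product is exact. Projective and injective objects coincide, and they are stable under duals and under tensoring on either side~\cite[Secs.\,4.2,\,6.1]{EGNO}.

By an \emph{ideal} we mean a non-zero full subcategory $\II$ closed under finite direct sums, retracts and the functors $-\otimes V$, $V\in\CC$. Asking for direct sums is harmless, since a trace extends uniquely to sums and their retracts. Left ideals and left traces are covered by reversing the tensor product.

For $0\neq X\in\II$ the map $\tev_X$ is epic and $\coev_X$ is monic. Hence every $M\in\CC$ is both a quotient and a subobject of an object of $\II$, namely of $X\otimes X^*\otimes M$. In particular $\proj\subset\II$. By the zig-zag identity,
\begin{equation}\label{eq:retract}
\text{if $\tev_X$ factors through $Y$, then $X$ is a retract of $Y\otimes X$.}
\end{equation}

Examples of thick ideals are $\CC$, $\proj$ if it is non-zero, and the ideals defined by support varieties in Section~\ref{sec:loc}. Another example is the pull-back ideal of~\cite{FG}, formed by the modules over a finite-dimensional Hopf algebra that are projective over a given Hopf subalgebra.

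\subsection{Module traces}
As in~\cite{GKP2,SS}, we do not require $A\otimes-$ to preserve $\II$.

\begin{definition}
Let $A\in\CC$. The space $\Tr(\II,A)$ of \emph{module traces with twist $A$} consists of the families of linear maps $\mt_X\colon\CC(X,A\otimes X)\to\ok$, $X\in\II$, with the following properties.
\begin{description}
\item[Cyclicity] $\mt_X(fg)=\mt_Y\bigl((\id_A\otimes g)f\bigr)$ for $X,Y\in\II$, $g\colon X\to Y$ and $f\colon Y\to A\otimes X$.
\item[Partial trace property] $\mt_{X\otimes V}(f)=\mt_X(\tr_Vf)$ for $X\in\II$, $V\in\CC$ and $f\colon X\otimes V\to A\otimes X\otimes V$, where $\tr_Vf=(\id\otimes\tev_V)(f\otimes\id_{V^*})(\id\otimes\coev_V)$.
\end{description}
\end{definition}

\subsection{Reduction to a coend}
For $B\in\CC$ we set
\[
T_\II(B)=\bigoplus_{Y\in\II}\CC(Y,\one)\otimes_\ok\CC(B,Y)\Big/\bigl\langle bu\otimes a-b\otimes ua\bigr\rangle\ ,
\]
where $u$ runs over the morphisms of $\II$. We write $[b|a]$ for the class of $b\otimes a$. By taking direct sums, every element is of this form. The functor $T_\II$ is contravariant and linear, and $[b|a]\mapsto ba$ is a natural map $T_\II(B)\to\CC(B,\one)$. Its image is the space $\II(B,\one)$ of morphisms that factor through an object of $\II$.

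\begin{lemma}\label{lem:red}
There is an isomorphism $\Tr(\II,A)\cong T_\II(A^*)^*$, compatible with restriction to smaller ideals.
\end{lemma}

\begin{proof}
Put $B=A^*$. Using $\ev_A$ we regard $\mt_X$ as a form on $\CC(B\otimes X,X)$. The partial trace property keeps its shape. Cyclicity becomes $\mt_X(f(\id_B\otimes g))=\mt_Y(gf)$ for $g\colon X\to Y$ and $f\colon B\otimes Y\to X$.

Given $\mt$, set $\lambda[b|a]=\mt_Y(a(\id_B\otimes b))$. This is well defined by cyclicity. Conversely, given a form $\lambda$ on $T_\II(B)$, set
\[
\mt_X(f)=\lambda[\tev_X|\hat f]\ ,
\]
where $\hat f=(f\otimes\id_{Y^*})(\id_B\otimes\coev_Y)\colon B\to X\otimes Y^*$ for any $f\colon B\otimes Y\to X$. This family is cyclic, since $X\otimes Y^*\in\II$ and $\tev_Y(g\otimes\id)=\tev_X(\id\otimes g^*)$ give
\[
[\tev_Y|(g\otimes\id)\hat f]=[\tev_X|(\id\otimes g^*)\hat f]\ .
\]
It has the partial trace property, since $u=\id_X\otimes\tev_V\otimes\id_{X^*}$ satisfies $\tev_{X\otimes V}=\tev_Xu$ and $u\hat f=\widehat{\tr_Vf}$.

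The two constructions are mutually inverse. On one side, the zig-zag identities give $\tr_{X^*}\bigl(\hat f(\id_B\otimes\tev_X)\bigr)=f$. On the other, for $f=a(\id_B\otimes b)$ we have $\hat f=(\id_Y\otimes b^*)a$ and $\tev_Y(\id_Y\otimes b^*)=b$, so $[\tev_Y|\hat f]=[b|a]$.
\end{proof}

We call $b\colon Y\to\one$ an \emph{$\II$-approximation} if $Y\in\II$ and every morphism from an object of $\II$ to $\one$ factors through $b$.

\begin{lemma}\label{lem:approx}
If $b\colon Y\to\one$ is an $\II$-approximation, then $a\mapsto[b|a]$ identifies $T_\II(B)$ with the quotient of $\CC(B,Y)$ by the composites $B\to X\to\ker b\subset Y$ with $X\in\II$.
\end{lemma}

\begin{proof}
The inverse sends $[bu|a]$ to $ua$. It is well defined because $bu$ determines $u$ up to a morphism into $\ker b$.
\end{proof}

In particular $T_\CC(B)=\CC(B,\one)$. Part (1) of the next statement is due to~\cite{FG,GKP2}.

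\begin{proposition}\label{prop:proj}
Let $\CC$ have enough projectives, let $\epsilon\colon P\to\one$ be a projective cover, and let $D$ be the socle of $P$. Let $A$ be simple.
\begin{enumerate}
\item $\Tr(\proj,A)$ is one-dimensional if $A^*\cong D$, and zero otherwise.
\item If $\II\neq\proj$, every trace in $\Tr(\II,A)$ vanishes on $\proj$, and is thus degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
As $P$ is an indecomposable injective, $D$ is simple and $\End(D)\cong\End(P)/\mathrm{rad}\cong\ok$. So $\CC(A^*,P)$ is zero unless $A^*\cong D$, and $\CC(D,P)$ is spanned by the inclusion $\iota$. Suppose that $\iota$ is a composite $D\to X\to\ker\epsilon$ with $X$ projective. Extending the first map to $P$ gives an embedding $P\to\ker\epsilon$, which is impossible. Lemmas~\ref{lem:red} and~\ref{lem:approx} now give (1).

For (2), take a non-projective $X\in\II$. By~\eqref{eq:retract}, $\tev_X$ has a non-zero restriction $b$ to some non-projective indecomposable summand $Y$ of $X\otimes X^*$. Write $\epsilon=bu$. The map $u\colon P\to Y$ is not monic, as it would otherwise split. Hence $u\iota=0$, and $[\epsilon|\iota]=[b|u\iota]=0$ in $T_\II(D)$.
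\end{proof}

\section{Quotient categories}\label{sec:quot}

Let $\DD=D^b(\CC)$ if $\II$ is thick, and $\DD=K^b(\CC)$ otherwise. Let $\DD_\II$ be the strictly full triangulated subcategory generated by $\II$, so that $\QQ_\II=\DD/\DD_\II$. We use the following fact, valid for any triangulated subcategory~\cite[Prop.\,2.10]{BIK}. The morphisms $Y\to\one$ with $Y\in\DD_\II$ form a filtered category, the functor
\[
E_\II(B)=\colim_{Y\to\one}\DD(B,Y)
\]
is cohomological, and there is an exact sequence
\begin{equation}\label{eq:loc}
\DD(B,\one[-1])\to\QQ_\II(B,\one[-1])\to E_\II(B)\to\DD(B,\one)\ .
\end{equation}
An element of $E_\II(B)$ is represented by a pair of morphisms $B\to Y\to\one$. We will show that $Y$ can be taken in $\II$.

\begin{lemma}\label{lem:heart}
If $\II$ is thick, then $\DD_\II\cap\CC=\II$.
\end{lemma}

\begin{proof}
By thickness, an acyclic bounded above complex over $\II$ has all its cycles in $\II$. Let $Z\to X$ be a quasi-isomorphism of bounded complexes, with $X$ over $\II$. Choose a quasi-isomorphism $Z'\to Z$ with $Z'$ a bounded above complex over $\II$. The cone of $Z'\to X$ is acyclic, so the cycles of $Z'$ lie in $\II$ in sufficiently low degrees. After truncation we may therefore take $Z'$ bounded. It follows that every morphism in $\DD$ between bounded complexes over $\II$ is a roof of such complexes. Up to isomorphism these complexes are thus closed under cones, and they exhaust $\DD_\II$.

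If such a complex has cohomology only in degree $0$, thickness shows that its cycles and its boundaries in degree $0$ lie in $\II$. Then so does their quotient.
\end{proof}

\begin{lemma}\label{lem:move}
Let $\II$ be thick and $B,K\in\CC$. Every diagram $B\to Y\to K$ in $\DD$ with $Y\in\DD_\II$ is connected to one with $Y\in\II$ by a zig-zag of morphisms of such diagrams. In particular, its composite factors through an object of $\II$.
\end{lemma}

\begin{proof}
Suppose that the lowest cohomology of $Y$ lies in degree $-n<0$. Represent $Y$ by a complex starting in that degree. The projection $Y\to Y^{-n}[n]$ is injective on $H^{-n}$, and its composite with $B\to Y$ is a class in $\Ext^n(B,Y^{-n})$. Like any Yoneda extension, this class is killed by a monomorphism $Y^{-n}\to U$, and we may enlarge $U$ so that $U\in\II$. Form the triangle $Y'\to Y\to U[n]$. Then $Y'\in\DD_\II$ and $B\to Y$ lifts to $Y'$. The cohomology of $Y'$ vanishes in degrees $\leq-n$ and agrees with that of $Y$ in positive degrees.

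Repeating this step removes the negative cohomology. The dual step uses a triangle $U[-n]\to Y\to Y'$ and extends $Y\to K$ to $Y'$. It removes the positive cohomology without creating negative cohomology. We conclude by Lemma~\ref{lem:heart}.
\end{proof}

\begin{proposition}\label{prop:TE}
For every ideal $\II$ and $B\in\CC$, the natural map $T_\II(B)\to E_\II(B)$ is bijective. If $\II$ is thick, $b\neq0$ and $[b|a]=0$, then
\begin{equation}\label{eq:crit}
a=wa'\quad\text{with}\quad a'\colon B\to X,\quad X\in\II,\quad bw=0\ .
\end{equation}
\end{proposition}

\begin{proof}
Let first $\DD=K^b(\CC)$. To chain maps $a\colon B\to Y$ and $b\colon Y\to\one$, with $Y$ a bounded complex over $\II$, assign $[b^0|a^0]$. Since $da^0=0$ and $b^0d=0$, this class depends only on the homotopy classes of $a$ and $b$. We get a map $E_\II(B)\to T_\II(B)$. The brutal truncations $Y\leftarrow Y^{\geq0}\to Y^0$ show that it is the required inverse.

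Let now $\II$ be thick. Surjectivity is Lemma~\ref{lem:move} with $K=\one$. Suppose that $[b|a]$ maps to zero, where $b\colon Y\to\one$ is non-zero and hence epic. As the colimit is filtered, $b$ factors through a morphism $u\colon Y\to Z$ in $\DD_\II$ with $ua=0$. Form the triangle $W\to Y\to Z$. Then $a$ lifts to $W\in\DD_\II$. The map $W\to Y$ is killed by $b$, so it lifts to $K=\ker b$. Lemma~\ref{lem:move}, applied to $B\to W\to K$, gives~\eqref{eq:crit}. Therefore $[b|a]=[bw|a']=0$.
\end{proof}

\begin{corollary}\label{cor:half}
If $\II$ is thick, then $T_\II$ is half exact: a short exact sequence $0\to B'\to B\to B''\to0$ gives an exact sequence $T_\II(B'')\to T_\II(B)\to T_\II(B')$.\qed
\end{corollary}

\section{Traces on tensor ideals}\label{sec:main}

In this section we show that a thick ideal with only finitely many independent traces has an approximation, and that only two thick ideals have one. We then prove the main theorem.

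\subsection{Approximations}
The first lemma is modelled on Schlessinger's construction of hulls~\cite{Sch}.

\begin{lemma}\label{lem:hull}
Let $\CC$ have enough projectives. Let $F$ be a half exact contravariant linear functor from $\CC$ to vector spaces with $\sum_{S\ \mathrm{simple}}\dim F(S)<\infty$. Then there are $J\in\CC$ and $y\in F(J)$ such that every element of every $F(B)$ has the form $f^*y$ with $f\colon B\to J$.
\end{lemma}

\begin{proof}
By assumption there are a semisimple $L\in\CC$ and $x\in F(L)$ that have the stated property for all simple $B$. Consider the pairs $(J,y)$ in which $L\subset J$ is an essential extension and $y\in F(J)$ restricts to $x$. All these $J$ embed in a fixed injective object containing $L$. So we can choose a pair with $J$ of maximal length.

We use induction on the length of $B$. Let $z\in F(B)$, and let $B'\subset B$ have a simple quotient $S$. Then $z|_{B'}=f^*y$ for some $f\colon B'\to J$. Form the push-out
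\[
0\to B'\to J\oplus B\to J'\to0\ .
\]
By half exactness, some $y'\in F(J')$ pulls back to $y$ and to $z$. We have $J\subset J'$ with quotient $S$. By maximality this extension is not essential, so $J'=J\oplus S$. The restriction of $y'$ to $S$ is a pull-back of $x$. Hence $y'$, and with it $z$, is a pull-back of $y$.
\end{proof}

\begin{lemma}\label{lem:two}
If a thick ideal $\II$ has an $\II$-approximation, then $\II=\proj$ or $\II=\CC$.
\end{lemma}

\begin{proof}
Choose an approximation $b\colon Y\to\one$ with $Y$ of minimal length, and let $i\colon K\to Y$ be its kernel. The map $b$ is epic. By Fitting's lemma, every endomorphism $e$ of $Y$ with $be=b$ is invertible.

We first recall the argument of Wakamatsu's lemma~\cite{AR}, which gives $\Ext^1(X,K)=0$ for $X\in\II$. Push out an extension $0\to K\to Z\to X\to0$ along $i$. The result $Z'$ is an extension of $X$ by $Y$, so it lies in $\II$. The map $Z'\to\one$ that is $b$ on $Y$ and zero on $Z$ therefore equals $br$ for some $r\colon Z'\to Y$. As $r|_Y$ is invertible, we may assume $r|_Y=\id$. Then $r$ maps $Z$ to $K$ and splits the extension.

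For all $W\in\CC$ we get $\Ext^1(W,Y^*\otimes K)\cong\Ext^1(Y\otimes W,K)=0$. So $Y^*\otimes K$ is injective. Its dual is $K^*\otimes Y$, because $\CC$ is pivotal, and hence $Q=K\otimes K^*\otimes Y$ is injective too. The identity
\[
i=(\tev_K\otimes\id_Y)(\id_{K\otimes K^*}\otimes i)(\id_K\otimes\tcoev_K)
\]
shows that $i$ factors through $Q$. Extending $K\to Q$ to $Y$, we obtain an endomorphism $e$ of $Y$ that factors through $Q$ and satisfies $ei=i$. Thus $\id_Y-e=sb$ for some $s\colon\one\to Y$.

If $bs\neq0$, then $\one$ is a retract of $Y$ and $\II=\CC$. If $bs=0$, then $e=\id_Y-sb$ is invertible and $Y$ is projective. Every $\tev_X$ with $X\in\II$ factors through $Y$, so $\II=\proj$ by~\eqref{eq:retract}.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\II$ be an ideal in a pivotal tensor category $\CC$.
\begin{enumerate}
\item For every $A\in\CC$ there is an exact sequence
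\[
0\to\II(A^*,\one)^*\to\Tr(\II,A)\to\QQ_\II\bigl(A^*,\one[-1]\bigr)^*\to0\ .
\]
The first term consists of the traces that extend to $\CC$. It vanishes if $A$ is simple and $\II\neq\CC$.
\item If $\II$ is thick and $0\neq X\in\II$, then $\Tr(\II,A)\neq0$ for some $A$ whose dual is a composition factor of $X\otimes X^*$.
\item If $\II$ is thick and $\CC$ has enough projectives, then $\sum_{A\ \mathrm{simple}}\dim\Tr(\II,A)$ equals $1$ for $\II=\proj$ and for $\II=\CC$, and is infinite otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $B=A^*$. Since $\DD(B,\one[-1])=0$, Proposition~\ref{prop:TE} and~\eqref{eq:loc} give an exact sequence
\[
0\to\QQ_\II(B,\one[-1])\to T_\II(B)\to\II(B,\one)\to0\ ,
\]
whose last term is the image of $T_\II(B)$ in $T_\CC(B)$. Now dualise and use Lemma~\ref{lem:red}. If $B$ is simple, a non-zero composite $B\to Y\to\one$ is invertible. It makes $\one$ a retract of $Y$, so it can occur only for $\II=\CC$.

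(2) The class $[\tev_X|\id]\in T_\II(X\otimes X^*)$ is non-zero, as it maps to $\tev_X$. By Corollary~\ref{cor:half}, $T_\II$ is then non-zero on some composition factor of $X\otimes X^*$.

(3) The value $1$ follows from $T_\CC(B)=\CC(B,\one)$ and Proposition~\ref{prop:proj}. Suppose conversely that the sum is finite. Lemma~\ref{lem:hull} applies to $F=T_\II$ and gives $y=[b|a]\in T_\II(J)$. For $X\in\II$ and $c\colon X\to\one$, there is $f\colon X\to J$ with $[c|\id_X]=[b|af]$. Composing gives $c=baf$. So $b$ is an $\II$-approximation, and Lemma~\ref{lem:two} applies.
\end{proof}

\section{Application to Hopf algebras}\label{sec:Hopf}

\subsection{Hopf group-coalgebras}
Let $H=\{H_x\}_{x\in G}$ be a pivotal Hopf $G$-coalgebra as in~\cite[Sec.\,4]{FG}. Its finite-dimensional modules form a pivotal tensor category $\Hmod$. A character $\nu$ of $H_1$ defines a module $\ok_\nu$, and the twist functor $R(\nu)_*$ of~\cite{FG} is $\ok_\nu\otimes-$. So Theorem~\ref{thm:main}\,(1) classifies the traces twisted by $R(\nu)_*$ on every ideal, with no condition on the dimensions of the $H_x$. For finite type we can say more.

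\begin{corollary}
Let $H$ be of finite type, and let $\II$ be a thick ideal other than $\proj$ and $\Hmod$. Then $\Tr(\II,A)$ is infinite-dimensional for some simple $H_1$-module $A$. If all simple $H_1$-modules are one-dimensional, this twist is of the form $R(\nu)_*$.
\end{corollary}

\begin{proof}
The category $\Hmod$ has enough projectives. If $B$ has degree $x\neq1$, a morphism $B\to Y$ lands in the degree $x$ summand of $Y$, which has no non-zero map to $\one$. So $T_\II(B)=0$. Only the finitely many simple $H_1$-modules therefore contribute to the sum in Theorem~\ref{thm:main}\,(3).
\end{proof}

\subsection{Deformations}
The next theorem gives a condition under which the trivial twist always works. The idea of dividing by a uniformiser comes from~\cite{HW}, where the pivotal category itself is deformed. We deform only the algebra, and modules need not lift.

\begin{theorem}\label{thm:deform}
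Let $H$ be a finite-dimensional pivotal Hopf algebra, and let $\OO$ be a discrete valuation ring with uniformiser $\pi$ and residue field $\ok$. Suppose that $H\cong\Lambda/\pi\Lambda$ as an algebra, where $\Lambda$ is an $\OO$-algebra that is free of finite rank, $\Lambda[\pi^{-1}]$ is semisimple, and the counit lifts to an algebra map $\Lambda\to\OO$. Then every thick ideal of $\Hmod$ has a non-zero modified trace.
\end{theorem}

\begin{proof}
We may assume $\II\neq\Hmod$. Call a $\Lambda$-module a lattice if it is free of finite rank over $\OO$, and denote reduction modulo $\pi$ by a bar. Consider the $\Lambda$-linear composites
\[
\OO\xrightarrow{\ a\ }L\xrightarrow{\ b\ }\OO\ ,\qquad L\text{ a lattice with }\bar L\in\II\ .
\]
By semisimplicity, one with $L=\Lambda$ is non-zero. Choose one for which the valuation $n$ of $ba$ is minimal. Then $\bar b\neq0$, as we could otherwise divide $b$ by $\pi$. We claim that $[\bar b|\bar a]\neq0$ in $T_\II(\one)$. This suffices by Lemma~\ref{lem:red}.

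Suppose not. By~\eqref{eq:crit} we have $\bar a=wa'$ with $w\colon X\to\bar L$, $X\in\II$ and $\bar bw=0$. Let $M=L\times_{\bar L}X$, an extension of $X$ by $\pi L\cong L$. The map $M\to L\to\OO$ is divisible by $\pi$. Dividing it by $\pi$ and precomposing with $(a,a')$, we get a composite $\OO\to M\to\OO$ of valuation $n-1$.

It remains to replace $M$ by a lattice. Write $M=P/N$ with $P$ free of finite rank over $\Lambda$. Dualising a free cover of the right module $\Hom_\OO(N,\OO)$, embed $N$ in a finite sum $P'$ of copies of $\Hom_\OO(\Lambda,\OO)$ so that $P'/N$ is a lattice. The push-out $L'$ of $P\leftarrow N\to P'$ is an extension of $P'/N$ by $P$, hence a lattice. It is also an extension of $M$ by $P'$. By adjunction, $\Ext^1_\Lambda(\OO,P')$ is a sum of copies of $\Ext^1_\OO(\OO,\OO)=0$. So $\OO\to M$ lifts to $L'$.

The functor $\ok\otimes^{\mathbf L}_\OO-$ sends $L$, $P'$ and $X$ into $\DD_\II$. Indeed, $\bar L\in\II$, the module $\bar P'$ is injective, and both cohomology modules of $\ok\otimes^{\mathbf L}_\OO X$ equal $X$. Hence $\bar L'\in\II$ by Lemma~\ref{lem:heart}. This contradicts the minimality of $n$.
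\end{proof}

Every field of characteristic $p$ is the residue field of a discrete valuation ring of characteristic zero. So the theorem applies to the group algebra of any finite group and to its Drinfeld double.

\subsection{Local cohomology}\label{sec:loc}
For any $\CC$, a class $\zeta\in\Ext^{\mathrm{ev}}(\one,\one)$ acts centrally on $\DD=D^b(\CC)$ by $\zeta\otimes\id$. Consider a graded commutative algebra mapping to $\Ext^{\mathrm{ev}}(\one,\one)$, and an ideal $\fa$ in it generated by finitely many homogeneous elements of positive degree. Let $\DD_\fa$ be the thick subcategory of complexes on which $\fa$ acts nilpotently, and put $\II_\fa=\CC\cap\DD_\fa$. It contains $\proj$, and it is a thick ideal provided that it is non-zero.

In that case $\DD_{\II_\fa}=\DD_\fa$. Indeed, resolve $X\in\DD_\fa$ by objects of $\II_\fa$ and truncate. Modulo $\DD_{\II_\fa}$, this makes $X$ a shift of an object of $\CC\cap\DD_\fa$. We write $E^n_\fa(B)=E_{\II_\fa}(B[-n])$, so that $T_{\II_\fa}(B)=E^0_\fa(B)$ for $B\in\CC$.

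Let now $\CC=\Hmod$ for a finite-dimensional pivotal Hopf algebra $H$. Let $S=\ok[t_1,\dots,t_r]$ have generators of positive even degrees, and fix a graded algebra map $S\to\Ext^*(\one,\one)$. For a homogeneous ideal $\fa\subset S_{>0}$ put
\[
\mathcal H_\fa=\bigoplus_iH^i_\fa(S)[-i]\ .
\]
Thus an element of degree $n$ in the local cohomology $H^i_\fa(S)$ has degree $n+i$ in $\mathcal H_\fa$.

\begin{proposition}\label{prop:loc}
There is a map $\mathcal H_\fa\otimes_S\Ext^*(B,\one)\to E^*_\fa(B)$, natural in $B\in\DD$ and compatible with inclusions of ideals of $S$. It is bijective if $\Ext^*(B,\one)$ is free over $S$.
\end{proposition}

By naturality, this map commutes with the action of $\Ext^{\mathrm{ev}}(\one,\one)$.

\begin{proof}
Represent each $t_i$ by a chain endomorphism of an injective resolution $J_0$ of $\one$. Let it act on the $i$-th factor of the injective resolution $J=J_0^{\otimes r}$. These actions commute, so $J$ is a dg $S$-module. Choose non-zero homogeneous generators $f_1,\dots,f_c$ of $\fa$. The \v Cech complex $K=\bigotimes_i(S\to S[f_i^{-1}])$ is a dg $S$-module with cohomology $\mathcal H_\fa$. It is the union of the complexes $K_n=\bigotimes_i(S\to f_i^{-n}S)$.

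Put $Y_n=K_n\otimes_SJ$, with its projection to $J$. For each $i$, the complex $Y_n$ is an iterated extension of shifts of the cone of $f_i^n$ on $J$, and $f_i^{2n}$ kills this cone. So $Y_n\in\DD_\fa$. For all $X\in\DD$ we have
\begin{equation}\label{eq:cech}
\colim_n\Ext^*(X,Y_n)=H^*\bigl(K\otimes_S\Hom_H(X,J)\bigr)\ .
\end{equation}
If $X\in\DD_\fa$, inverting any $f_i$ makes $\Hom_H(X,J)$ acyclic. Then~\eqref{eq:cech} maps bijectively to $\Ext^*(X,\one)$. This says that the sequence $Y_n\to\one$ is cofinal in the colimit defining $E^*_\fa$. Hence~\eqref{eq:cech} with $X=B$ equals $E^*_\fa(B)$, and we take the K\"unneth map.

If $\Ext^*(B,\one)$ is free, cocycles representing a basis give a quasi-isomorphism of dg $S$-modules $\Ext^*(B,\one)\to\Hom_H(B,J)$. The functor $K\otimes_S-$ preserves it, which proves bijectivity. Finally, for $\fb\subset\fa$ include generators of $\fb$ among those of $\fa$. The projection of \v Cech complexes then induces the canonical maps $\mathcal H_\fa\to\mathcal H_\fb$ and $E^*_\fa\to E^*_\fb$.
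\end{proof}

\begin{corollary}\label{cor:ci}
Let $\fa$ be generated by classes $f_1,\dots,f_c$ of positive even degrees $d_1,\dots,d_c$ that form a regular sequence on $M=\Ext^*(A^*,\one)$. Then $\Tr(\II_\fa,A)$ is dual to
\[
\bigoplus_{n_1,\dots,n_c\geq1}(M/\fa M)^{\,n_1d_1+\dots+n_cd_c-c}\ .
\]
\end{corollary}

\begin{proof}
Let $S=\ok[t_1,\dots,t_c]$ act through $t_i\mapsto f_i$. Then $M$ is free over $S$. The local cohomology of $S$ at $S_{>0}$ is concentrated in $H^c$ and has the basis $t_1^{-n_1}\cdots t_c^{-n_c}$, $n_i\geq1$.
\end{proof}

\subsection{Small quantum groups}
Let $\mathfrak g$ be a complex simple Lie algebra and $q$ a root of unity of prime order greater than the Coxeter number. Let $H$ be the small quantum group $u_q(\mathfrak g)$ or its Borel part. By~\cite{GK}, $R=\Ext^*(\one,\one)$ is the coordinate ring of the nilpotent cone in the first case and of the nilradical in the second, with generators in degree $2$.

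\begin{corollary}
Let $\fa\subset R$ be generated by a homogeneous regular sequence of length $c$, where $0<c<\dim R$. The space of modified traces on $\II_\fa$ is zero if $c$ is odd and infinite-dimensional if $c$ is even. For the Borel part and any homogeneous $\fa\subset R_{>0}$, this space is dual to $\bigoplus_iH^i_\fa(R)^{-i}$.
\end{corollary}

\begin{proof}
The ring $R/\fa$ is generated in degree $2$ and has positive Krull dimension. So it is non-zero exactly in the even degrees $\geq0$, and Corollary~\ref{cor:ci} gives the first claim. For the second, take $S=R$ in Proposition~\ref{prop:loc}.
\end{proof}

\section{The case of finite groups}\label{sec:groups}

In this section $\ok$ is algebraically closed of characteristic $p$, and cohomology has coefficients in $\ok$. Let $\Gamma$ be a finite group and $R=H^{\mathrm{ev}}(\Gamma)$. Write $V(\fa)$ for the set of homogeneous primes containing $\fa$. Recall that $R$ is finitely generated, and that the cohomology of each subgroup is a finite $R$-module. We also use the following theorems.
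\begin{itemize}
\item \cite[Thm.\,3.4]{BCR} For each thick ideal $\II$ there is a specialisation closed set $\VV$ of homogeneous primes of $R$ such that $\II$ is the directed union of the $\II_\fa$ with $V(\fa)\subset\VV$.
\item \cite{Qu} Restriction from $H^*(\Gamma)$ to the limit of $H^*(F)$ over the elementary abelian $p$-subgroups $F$ has nilpotent kernel, and its image contains all $p^a$-th powers for some $a$. So the homogeneous spectrum of $R$ is the union of the images $\VV_F$ of those of the rings $H^{\mathrm{ev}}(F)$, and $\dim R$ is the $p$-rank of $\Gamma$.
\item \cite{Du} The depth of $H^*(\Gamma)$ is at least the $p$-rank of the centre of $\Gamma$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:groups}}
Existence is Theorem~\ref{thm:deform}. Together with Theorem~\ref{thm:main}\,(3), it settles $\proj$ and the whole category. Let $\II$ be any other thick ideal, with associated set $\VV$. We have to show that $T_\II(\ok)$ is infinite-dimensional. We do so by transfer from a centraliser.

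\smallskip\noindent\textbf{Step 1: choice of a subgroup.}
There is a maximal elementary abelian $F$ such that $\VV_F\not\subset\VV$ and $\VV_F\cap\VV\neq\{R_{>0}\}$. Indeed, some maximal $F$ has the second property, as $\II\neq\proj$. Suppose that $\VV_F\subset\VV$. Fix a central subgroup of order $p$ in a Sylow subgroup. Every maximal elementary abelian subgroup contains a conjugate of it, so they all have the second property. One of them has the first, as $\II$ is proper.

Let $r$ be the rank of $F$, let $Z$ and $N$ be its centraliser and normaliser, and put $M=H^*(Z)$. All elements of order $p$ in $Z$ lie in $F$. By Quillen's theorem, the map from $M^{\mathrm{ev}}$ to the polynomial ring $H^*(F)/\mathrm{nil}$ has nilpotent kernel, and its image contains all $p^a$-th powers for some $a$. Take a power $q$ of $p$ with $x^q=0$ for all $x$ in the kernel, and put
\[
S=\{x^q\mid x\in M^{\mathrm{ev}}\text{ maps to a $p^a$-th power}\}\ .
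\]
This $N$-stable subalgebra maps isomorphically onto the ring of $p^aq$-th powers. So it is polynomial in $r$ variables of one even degree $d$, and it contains $x^{p^aq}$ for all $x\in M^{\mathrm{ev}}$. By Duflot's theorem, $M$ is free of finite rank over $S$.

Choose a multiple $e$ of $(p-1)d$ with the following property: the algebra $R'$ spanned by the homogeneous $p^aq$-th powers in $R$ of degree divisible by $e$ is generated in degree $e$. Then $R'$ restricts into $S$, and $M$ is finite over $R'$. Each homogeneous element of $R$ has a power in $R'$, so we may regard $\VV$ as a set of primes of $R'$. For a graded space $W$, let $W^{(n)}$ be the sum of its components of degree congruent to $n$ modulo $e$.

Let $c$ be the least height of a homogeneous prime of $S$ lying over a point of $\VV$, and let $\fq\in\VV$ be such a point. By the choice of $F$ we have $0<c<r$. The ideal $\fq S$ has height $c$. By prime avoidance there are homogeneous $f_1,\dots,f_c\in\fq$ that form a regular sequence on $S$, and hence on $M$. Put $\fb=(f_1,\dots,f_c)\subset R'$.

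Let $U=\ok[\Gamma/Z]$, and put $M_\fa=E^*_\fa(U)$ for homogeneous ideals $\fa\subset R'_{>0}$. The complexes $Y_n$ in~\eqref{eq:cech} for $\Gamma$ restrict to such complexes for $Z$. So by Frobenius reciprocity $M_\fa$ is the module $E^*_{\fa S}(\ok)$ of the group $Z$. Proposition~\ref{prop:loc} gives $R'$-linear isomorphisms
\begin{equation}\label{eq:Ma}
M_\fa\cong\mathcal H_{\fa S}\otimes_SM\ ,
\end{equation}
compatible with inclusions of ideals. The composite $U\to\ok\to U$ of the augmentation and the norm induces an $R'$-linear endomorphism $\Theta$ of $M_\fb$. On $\Ext^*(U,\ok)=M$ it induces $\varphi=\mathrm{res}^\Gamma_Z\,\mathrm{tr}^\Gamma_Z$.

\smallskip\noindent\textbf{Step 2: $\varphi$ is non-zero on $M^{(-c)}$.}
For $g\notin N$ the group $Z\cap gZg^{-1}$ does not contain $F$, so its $p$-rank is less than $r$. The image of the transfer from this group is an $S$-submodule of $M$ of Krull dimension less than $r$, hence zero. The Mackey formula therefore gives $\varphi=\sum_{w\in N/Z}w$.

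Let $L\subset N$ consist of the elements acting on $F$ by scalars. The index $[L:Z]$ divides $p-1$. So $H^*(L)=M^L$ is a direct summand of the $R'$-module $M$, and $f_1,\dots,f_c$ is regular on it. By Theorem~\ref{thm:deform}, the ideal $\II_\fb$ of $\ok L$-modules has a non-zero modified trace. Corollary~\ref{cor:ci} then yields a non-zero $x\in M^L\cap M^{(-c)}$.

The subgroup of $N$ acting trivially on $S^{(0)}$ is exactly $L$. For $s\in S^{(0)}$ we thus have
\[
\varphi(sx)=[L:Z]\sum_{w\in N/L}w(s)\,w(x)\ .
\]
Distinct automorphisms of $S^{(0)}$ are linearly independent over the fraction field of $S$, and $M$ is free over $S$. So this sum is non-zero for some $s$.

\smallskip\noindent\textbf{Step 3: the image of $M^0_\fq$ generates $M^{(0)}_\fb\otimes_{R'}R'_\fq$ over $R'_\fq$.}
The primes $\fp$ of $S$ over $\fq$ are homogeneous of height $c$. The ideal $\fb S$ has local cohomology only in $H^c$, and
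\[
H^c_{\fb S}(S)\otimes_{R'}R'_\fq=\bigoplus_\fp H^c_\fp(S_\fp)\ .
\]
Each map $H^c_\fp(S)\to H^c_{\fb S}(S)$ factors through $H^c_{\fq S}(S)$.

Fix $\fp$. A generic choice of $r-c$ elements of degree $d$ gives a Noether normalisation $S'\subset S/\fp$ with a separable extension of fraction fields. Its trace map $S/\fp\to S'$ is non-zero and has degree $0$. Under the graded duality
\[
\Ext^c_S(S/\fp,S)\cong\Hom_{S'}(S/\fp,S')(cd)
\]
it gives a class $\eta\in H^c_\fp(S)$ of degree $-cd$, which generates the socle of $H^c_\fp(S_\fp)$. In terms of regular parameters $z_i$ of $S_\fp$, the class $\eta$ is a unit multiple of $(z_1\cdots z_c)^{-1}$. Its $n$-th Frobenius power in $H^c_\fp(S)$ has degree $-cdp^n$ and becomes a unit multiple of $(z_1\cdots z_c)^{-p^n}$. So $H^c_\fp(S_\fp)$ is generated by homogeneous elements of $H^c_\fp(S)$ of degree below any given bound.

Since $M$ is finite over $R'$, it follows from~\eqref{eq:Ma} that $M_\fb\otimes_{R'}R'_\fq$ is generated over $R'_\fq$ by images of homogeneous elements of $M_\fq$ of negative degree. Those of degree divisible by $e$ generate $M_\fb^{(0)}\otimes_{R'}R'_\fq$. As $c<r$, there is an element of degree $e$ in $R'\setminus\fq$. Multiplying by its powers moves these generators to degree $0$.

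\smallskip\noindent\textbf{Step 4: conclusion.}
Let $\Psi\colon M^0_\fq\to M^0_\fb$ be the canonical map followed by $\Theta$. Take $\fa\subset\fq$ with $V(\fa)\subset\VV$, and put $\fc=\fa\fb$. The ideal $\fc S$ has height $c$, so $H^c_{\fb S}(S)$ is the $\fb$-torsion submodule of $H^c_{\fc S}(S)$. By~\eqref{eq:Ma}, the map $M_\fb\to M_\fc$ is injective. Its composite with $\Psi$ factors through the map $M^0_\fq\to E^0_\fa(\ok)$ induced by $\ok\to U$. Since $T_\II(\ok)$ is the filtered colimit of these $E^0_\fa(\ok)$, the map $\Psi$ kills the kernel of $M^0_\fq\to T_\II(\ok)$.

Suppose that $T_\II(\ok)$ is finite-dimensional. Then $\Psi$ has finite rank, so $f_1^n\Psi=0$ for some $n$. By Step~3, $f_1^n\Theta$ vanishes on $M^{(0)}_\fb\otimes_{R'}R'_\fq$.

Now apply Proposition~\ref{prop:loc} to $\Gamma$, to $B=U$ and to the polynomial ring on $f_1,\dots,f_c$. It identifies $M^{(0)}_\fb$ with $H^c_\fb(M^{(-c)})$ and, by naturality, $\Theta$ with $H^c_\fb(\varphi)$. On this module $f_1$ acts surjectively. So $\Theta$ itself vanishes on it after localisation at $\fq$. Evaluating on the classes $y/(f_1\cdots f_c)^m$ with $y\in M^{(-c)}$, and using regularity of the sequence, we get
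\[
\varphi(y)\in(f_1^m,\dots,f_c^m)\,M\otimes_{R'}R'_\fq\qquad\text{for all }m\ .
\]
By Krull's intersection theorem $\varphi(y)$ vanishes in $M\otimes_{R'}R'_\fq$. It then vanishes in $M$, which is free over $S$. This contradicts Step~2.\qed

\subsection{Two counterexamples}
We finish by showing that the hypotheses of Theorem~\ref{thm:main} cannot be dropped.

\begin{proposition}\label{prop:zeta}
Let $p$ be odd, let $n\geq2$ be even, and let $0\neq\zeta\in H^n(\Gamma)$. The space of modified traces on the ideal $\II=\{X\mid\zeta\otimes\id_X=0\}$ is dual to $\zeta\cdot H^{n-1}(\Gamma)$.
\end{proposition}

\begin{proof}
Represent $\zeta$ by an extension $0\to K\to Y\xrightarrow{\,b\,}\ok\to0$ with $K=\Omega^{1-n}\ok$. For $p$ odd and $n$ even, $\zeta$ annihilates the cohomology of Carlson's module $L_\zeta$~\cite[Prop.\,5.9.6]{Be}. That is, $\II$ contains all shifts of the cone of $\zeta$ in the stable category. In particular $Y\in\II$. By centrality, $\zeta$ pulls back to zero along any map from an object of $\II$ to $\ok$. So $b$ is an $\II$-approximation.

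As $b$ does not split, $\Hom_\Gamma(\ok,Y)=\Hom_\Gamma(\ok,K)$. Modulo maps that factor through projectives, this space is $H^{n-1}(\Gamma)$. If $x\colon\ok\to K$ factors through $\II$, then $\zeta x=0$. Conversely, if $\zeta x=0$, then $x$ factors stably through the cone of $\zeta\colon\Omega^n\ok\to\ok$, and so it factors through $\II$. Lemma~\ref{lem:approx} gives $T_\II(\ok)\cong\zeta\cdot H^{n-1}(\Gamma)$.
\end{proof}

\begin{example}[Ideals that are not thick]
Let $\Gamma=(\mathbb Z/p)^{m+2}$ with $p$ odd and $m\geq0$, and let $\zeta$ be the product of two independent classes of degree $1$. The ideal of Proposition~\ref{prop:zeta} is proper and contains the non-projective module $Y$. Its space of modified traces has dimension $m$, so every finite dimension occurs. The only simple module is $\ok$. Hence parts (2) and (3) of Theorem~\ref{thm:main} both fail without thickness.
\end{example}

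\begin{example}[No projectives]
Let $\CC$ be the category of finite-dimensional smooth representations of the free pro-$p$ product $\Pi$ of $\mathbb Z/p$ and $\mathbb Z_p$. Its only simple object is $\ok$, and it has no non-zero projectives. In degrees $\geq2$ the cohomology of a free pro-$p$ product is the sum of those of the factors~\cite[Ch.\,IV, \S1]{NSW}, so here it is that of $\mathbb Z/p$. Let $y$ span $H^2(\Pi)$. Then $\II=\II_{(y)}$ is the proper thick ideal of representations that are projective over $\mathbb Z/p$. Passing to $\DD/\DD_{(y)}$ inverts $y$ on graded morphism spaces~\cite[Lem.\,3.5]{BIK}. Thus $\QQ_\II(\ok,\ok[-1])$ is the degree $-1$ part of $H^*(\mathbb Z/p)[y^{-1}]$, which is one-dimensional. The sum in Theorem~\ref{thm:main}\,(3) equals $1$, although $\II$ is neither $\proj$ nor $\CC$.
\end{example}

\end{document}
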